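\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,a4wide}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\BMW}{\mathrm{BMW}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Frac}{Frac}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Integral deformations of the Brauer-Chen algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.} We prove that, for every complex reflection group, the monodromic deformation of the tied Brauer-Chen algebra is a module of finite type over a ring of Laurent polynomials with integer coefficients. When the reflections have order $2$, we construct the generalized Krammer representation over such a ring, by a skein algorithm and in a basis made of straight segments. We also determine its field of definition and its Galois conjugates. The proofs do not use the Shephard-Todd classification.

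\tableofcontents

\section{Introduction}

\subsection{Context}
The Birman-Murakami-Wenzl (BMW) algebra is a quotient of the group algebra of the braid group. It deforms the Brauer algebra and carries the faithful representation studied by Krammer \cite{Kr}. Both objects have algebraic counterparts in type ADE \cite{CGW,CW,Di}. There are also cyclotomic BMW algebras for the groups $G(d,1,n)$, see \cite{Yu}, and Chen proposed a definition for Coxeter groups in \cite{Ch2}.

For an arbitrary complex reflection group $W$, the available constructions are transcendental. Marin \cite{M1} obtained a generalized Krammer representation of the braid group $B$ of $W$ as the monodromy of a flat connection. Chen \cite{Ch1} then defined a Brauer algebra of $W$ supporting a similar connection. Its first truncation was described in \cite{M2} and its full structure by Andreou \cite{An}. In \cite{M2} the connection is moreover extended to an algebra $Br(W,\LL)$ attached to a lattice $\LL$ of reflection subgroups, in analogy with the tied BMW algebra of Aicardi and Juyumaya \cite{AJ}.

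The introduction of \cite{M2} raises two problems. The first is to attach to every $W$ a tied BMW algebra which is a finite module over its natural ring of definition. The second is to construct the generalized Krammer representation algebraically and to understand its Galois conjugates. Neaime \cite{Ne} had found matrices for $G(3,3,3)$, and conjectural ones for $G(4,4,3)$. We solve the first problem in general, and the second one in the setting of \cite{M1}, that is for reflections of order $2$.

\subsection{Tied BMW algebras}
Let $K$ be the field of meromorphic functions of the parameters of $Br(W,\LL)$. The eigenvalues of the monodromy around the reflecting hyperplanes generate a subring $R\subset K$, which is a ring of Laurent polynomials over $\Z$. We let $\BMW(W,\LL)$ be the $R$-subalgebra of $Br(W,\LL)_K$ generated by the monodromy of $B$ and by the ties. Precise definitions are in section \ref{sect:def}.

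\begin{theorem}\label{thm:BMW}
Let $W$ be a complex (pseudo-)reflection group and $\LL$ an admissible lattice. Then $\BMW(W,\LL)$ is a finitely generated $R$-module. There is a finite extension $R_1$ of $R$, obtained by adjoining algebraic integers and roots of the variables, such that
$$\bigl(R_1\cdot\BMW(W,\LL)\bigr)\otimes_{R_1}K\simeq Br(W,\LL)_K,$$
and this $K$-algebra is semisimple.
\end{theorem}

The finiteness passes to all quotients, in particular to the deformation of Chen's algebra $Br(W)$, which has no ties.

\subsection{Krammer representations}
Assume now that all reflections of $W$ have order $2$. Let $\A_0$ be an orbit of reflecting hyperplanes, $H_0\in\A_0$, and $N_0$ the stabilizer of $H_0$. The group $N_0$ acts on the line $H_0^\perp$ through a character $\nu$, whose order we denote by $2d$. The Krammer representation attached to $\A_0$ has dimension $|\A_0|$. We normalize it so that the braided reflections around $\A_0$ have eigenvalues among $1,-q,T$, with $T$ a simple eigenvalue.

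\begin{theorem}\label{thm:Kr}
There is an integer $k$ such that, for $y=(Tq^k)^{1/d}$, the following holds.
\begin{enumerate}
\item For a generic base point, the perpendiculars from it to the hyperplanes of $\A_0$ define a basis of the Krammer representation. In this basis $B$ acts by matrices over $\Z[q^{\pm1},y^{\pm1}]$, and these are computed by a finite algorithm.
\item The smallest field containing $q$ over which the representation can be realized is $\Q(q,y)$.
\item Its $d$ Galois conjugates over $\C(q,T)$ are the monodromy representations of the level $1$ modules $\Ind_{N_0}^W\nu^{2j}$, $j\in\Z/d$, of the Brauer-Chen algebra.
\end{enumerate}
\end{theorem}

\subsection{Methods and limits}
Both proofs start from the locus where the Hecke parameters are those of the group algebra while the loop parameter stays generic. There the pure braid group acts by commuting operators, in every characteristic. Since monodromy is an entire function of the parameters, this local information suffices. We make it global by Zariski's main theorem in the first proof and by the P\'olya-Carlson theorem in the second.

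Some ideas come from elsewhere. The global step of Lemma \ref{lem:comm} follows Nori's approach to Zariski's conjecture \cite{No}. Deriving integrality from a form of rigidity is in the spirit of \cite{EG}, which we do not use. Perpendiculars to mirrors were used by Allcock and Basak \cite{AB} to generate braid-like groups, and geodesics index bases of Hecke algebras in \cite{HKTY}.

We define $\BMW(W,\LL)$ as an image. We do not give defining relations for it, nor prove that it is free. We also do not settle the conjecture of \cite{M1} that the Krammer representation is faithful.

\section{The tied Brauer-Chen algebra and its monodromy}\label{sect:def}

\subsection{Presentation}
Let $W$ act unitarily on a complex vector space $E$. We write $\A$ for its set of reflecting hyperplanes, $X$ for their complement, $P=\pi_1(X)$, $B=\pi_1(X/W)$, and $g\mapsto\bar g$ for the map $B\to W$. For $H\in\A$ let $\alpha_H$ be an equation of $H$. The pointwise stabilizer $W_H$ is cyclic of order $m_H$, generated by the reflection $s_H$ of determinant $e^{2\pi\ii/m_H}$. For a flat $Z$ of codimension $2$, let $\A_Z$ be the set of hyperplanes containing $Z$. Two distinct hyperplanes are \emph{transverse} if no third one contains their intersection.

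Let $\LL$ be an admissible lattice, that is a $W$-stable lattice of full reflection subgroups containing the trivial subgroup and the $W_H$. Its M\"obius algebra has a basis $(f_L)$ with $f_Lf_{L'}=f_{L\vee L'}$. We write $f_H$ or $f_s$ for $f_{W_H}$, when $s$ is a reflection with hyperplane $H$.

The parameters are a scalar $\delta$ and two $W$-invariant families $(\lambda_H)$ and $(\mu_s)$, indexed by hyperplanes and by reflections. They form a vector space $\mathfrak P$. The algebra $\BB=Br(W,\LL)$ is generated over the polynomial ring $\C[\mathfrak P]$ by the semidirect product of $W$ with the M\"obius algebra, and by elements $e_H$, $H\in\A$. The relations are
$$we_H=e_{w(H)}w,\qquad e_Hf_L=f_Le_H,\qquad e_Hf_H=e_H,\qquad e_H^2=\delta e_H,$$
together with $e_He_{H'}=e_{H'}e_H$ if $H,H'$ are transverse, and
$$e_He_{H'}=\sum_{s(H')=H}\mu_s\,s\,f_s\,e_{H'}$$
if they are distinct and not transverse. The sum is over reflections. Imposing $f_L=1$ and $s_He_H=e_H$ gives $Br(W)$.

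We use two results of \cite[\S 2.6]{M2}. First, $\BB$ is a finite $\C[\mathfrak P]$-module. Second, the form
$$\omega=\sum_{H\in\A}t_H\omega_H,\qquad t_H=\Bigl(\lambda_H+\sum_{s\in W_H\setminus\{1\}}\mu_ss-e_H\Bigr)f_H,\qquad \omega_H=\frac1{\pi\ii}\frac{\dd\alpha_H}{\alpha_H}$$
is integrable and $W$-equivariant. The $t_H$ commute with all the $f_L$.

\subsection{Monodromy}
Let $\OO$ be the ring of entire functions on $\mathfrak P$ and $K=\Frac\OO$. Put $\BB_K=\BB\otimes K$ and $n=\dim_K\BB_K$. The monodromy of $\omega$ is a morphism $\rho:B\to\BB_K^\times$ such that $\rho(g)f_L=f_{\bar g(L)}\rho(g)$. Its values lie in the image of the finite $\OO$-algebra $\BB\otimes\OO$. As $\OO$ is integrally closed, the characteristic polynomial on $\BB_K$ of any element of this image has coefficients in $\OO$.

For $0\le j<m_H$ we set
$$\kappa_{H,j}=\lambda_H+\sum_{s\in W_H\setminus\{1\}}\mu_s\det(s)^j,\qquad u_{H,j}=e^{(2\pi\ii j+2\kappa_{H,j})/m_H},\qquad T_H=e^{-2\delta/m_H}.$$
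The $\kappa_{H,j}$, for $H$ modulo $W$, and $\delta$ are linear coordinates on $\mathfrak P$. Hence $R=\Z[u_{H,j}^{\pm1},T_H^{\pm1}]$ is a ring of Laurent polynomials. By definition $\BMW(W,\LL)$ is the $R$-span of the finitely generated monoid
$$\mathcal M=\{\rho(g)f_L\ :\ g\in B,\ L\in\LL\}.$$

If $\sigma\in B$ is a braided reflection around $H$, we call $\sigma^{m_H}$ a \emph{meridian} of $H$. The meridians generate $P$, see \cite{BMR}. A small neighbourhood of a generic point of a codimension $2$ flat $Z$ defines a subgroup $P_Z\subset P$, up to conjugacy. It is generated by meridians $x_1,\dots,x_r$, one for each element of $\A_Z$, whose product $z_Z=x_1\cdots x_r$ is central in $P_Z$. We put $t_Z=\sum_{H\in\A_Z}t_H$.

We use the standard local theory of logarithmic connections \cite{De}. For generic parameters, $\sigma$ acts as a conjugate of $s_H\exp(2t_H/m_H)$. The eigenvalues of $z_Z$ are those of $\exp(2t_Z)$.

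\begin{lemma}\label{lem:rel}\ 
\begin{enumerate}
\item If $\sigma$ is a braided reflection around $H$, then
$$(1-f_H)\bigl(\rho(\sigma)^{m_H}-1\bigr)=0,\qquad f_H\prod_j\bigl(\rho(\sigma)-u_{H,j}\bigr)\bigl(\rho(\sigma)-u_{H,j}T_H\bigr)=0.$$
\item If $|\A_Z|\ge3$, every eigenvalue of $\rho(z_Z)$ on $\BB_K$ has the form $e^{2\ell}$, where $\ell$ or $\ell+\delta$ is a rational linear combination of the $\kappa_{H,j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The elements $s_H,e_H,f_H$ commute and are semisimple over $K$. The local description of $\sigma$, applied to the sub-local systems $(1-f_H)\BB_K$ and $f_H\BB_K$, gives (1). It is also clear that $t_H$ has its eigenvalues among $0$, $\kappa_{H,j}$ and $\kappa_{H,j}-\delta$.

Let $\ell$ be an eigenvalue of $t_Z$ and $U$ its generalized eigenspace, over an algebraic closure of $K$. By integrability $U$ is stable under the $t_H$ for $H\in\A_Z$. Thus $\ell\dim U=\sum_H\tr(t_H|_U)$, and $\ell$ is a rational combination of $\delta$ and the $\kappa_{H,j}$.

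Let $\mathfrak a$ be the ideal of $\C[\mathfrak P]$ generated by the $\kappa_{H,j}$, or equivalently by the $\lambda_H$ and $\mu_s$. Modulo $\mathfrak a$ we have $t_H=-e_H$, and $e_He_{H'}=0$ for distinct $H,H'\in\A_Z$. Hence $t_Z(t_Z+\delta)\in\mathfrak a\BB$. Since $\BB$ is a finite module, this element satisfies a monic equation whose other coefficients lie in $\mathfrak a$. So $\ell(\ell+\delta)$ vanishes when all $\kappa_{H,j}$ do, which proves (2).
\end{proof}

\subsection{The generic fibre}
\begin{lemma}\label{lem:gen}
The algebra $\BB_K$ is semisimple, and $\mathcal M$ spans it over $K$.
\end{lemma}

\begin{proof}
In the fibre of $\BB$ at the prime $\mathfrak a$, whose residue field is $\C(\delta)$, the $e_H/\delta$ and the $f_L$ are commuting idempotents. This fibre is therefore a quotient of the skew group algebra of $W$ over a finite product of copies of $\C(\delta)$, and it is separable. A finite algebra over a local ring with separable special fibre is separable \cite[Theorem II.7.1]{DI}. So $\BB_K$ is separable.

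Choose $p\in\mathfrak P$ at which the fibre $\BB_p$ has dimension $n$. For $h\in\C^\times$, rescaling the $e_H$ identifies $\BB_{hp}$ with $\BB_p$, and the connection at $hp$ with $h$ times the one at $p$. When $h\to0$, the element $\rho(g)$ tends to $\bar g$, and $(\rho(x)-1)/2h$ tends to $t_H$ for a meridian $x$ of $H$. Now $W$, the $t_H$ and the $f_L$ generate $\BB_p$. Hence, for small $h\neq0$, some $n$ elements of $\mathcal M$ form a basis of $\BB_{hp}$. As $\BB$ is free near $hp$, they form a basis of $\BB_K$.
\end{proof}

\section{Proof of Theorem \ref{thm:BMW}}

\subsection{A commutativity criterion}
\begin{lemma}\label{lem:comm}
Let $M$ be a finite-dimensional representation of $P$ over a field, and $\tau$ a nonzero scalar which is not a root of unity. Assume that $(x-1)(x-\tau)=0$ on $M$ for every meridian $x$, and that the eigenvalues of $z_Z$ lie in $\{1,\tau\}$ whenever $|\A_Z|\ge3$. Then the image of $P$ is commutative.
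\end{lemma}

\begin{proof}
We first prove that each $P_Z$ has commutative image. If $|\A_Z|=2$ then $P_Z$ is abelian. Otherwise write $x_i=1+(\tau-1)p_i$ with $p_i$ idempotent, and $z=z_Z$. As $z$ is central, we may restrict to one of its generalized eigenspaces. Put $M_i=p_iM$, so that $\det z=\tau^{\sum\dim M_i}$.

If the eigenvalue is $1$, all the $M_i$ vanish. If it is $\tau$, then $\sum\dim M_i=\dim M$. Moreover $z-1=\sum_i(x_i-1)x_{i+1}\cdots x_r$ is invertible, so $M=\bigoplus M_i$. In this decomposition $x_i$ changes only the $i$-th component of a vector, and $z$ preserves each $M_j$. Let $v\in M_j$ and apply $x_r,x_{r-1},\dots,x_1$ in turn. Each component is changed at most once, and $zv\in M_j$. So no $x_i$ with $i\ne j$ changes the current vector, which is always $v$ or $\tau v$. Thus $p_ip_j=0$ for $i\neq j$, and the $x_i$ commute.

Now fix $H\in\A$ and a generic affine line $\Delta\subset H$. It meets each codimension $2$ flat $Z\subset H$ once, at a generic point of $Z$. Let $\Delta'$ be a small generic translate of $\Delta$. It lies in an affine hyperplane $H_1$ parallel to $H$, and $X\simeq\C^\times\times(X\cap H_1)$. The line $\Delta'$ meets the hyperplanes other than $H$ at distinct finite points. By the Zariski-Lefschetz theorem, $\pi_1(X\cap\Delta')$ surjects onto $\pi_1(X\cap H_1)$.

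Therefore $P$ is generated by a central element and by loops of the following kind: follow $\Delta'$, away from the flats, up to a neighbourhood of some point $\Delta\cap Z$, describe a loop in this neighbourhood, and come back. A meridian $x$ of $H$ at the base point can be carried along such a path. So $x$ lies in a common conjugate of $P_Z$ with each of these loops, and commutes with them on $M$. Thus $x$ has central image. All meridians of $H$ are conjugate to $x$, and $H$ is arbitrary, which proves the lemma.
\end{proof}

\subsection{A ring of characteristic coefficients}
The ring generated by $\mathcal M$ embeds in $M_n(K)$, so it satisfies the standard polynomial identity of degree $2n$. Shirshov's height theorem (see \cite{KR}) provides a finite set $\mathcal W\subset\mathcal M$ and an integer $h$ such that this ring is spanned by the products $w_1^{k_1}\cdots w_h^{k_h}$ with $w_i\in\mathcal W$ and $k_i\geq 0$.

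Let $F\subset\C$ be a number field, $\Z_F$ its ring of integers, and $N\geq1$. We consider
$$R_1=\Z_F\bigl[e^{\pm\kappa_{H,j}/N},e^{\pm\delta/N}\bigr].$$
We take $F$ and $N$ large enough for $R_1$ to contain $R$ and the eigenvalues of Lemma \ref{lem:rel} (2). Then $R_1$ is a normal Noetherian domain, finite over $R$.

Let $S\subset\OO$ be the $R_1$-algebra generated by the coefficients of the characteristic polynomials of the $w\in\mathcal W$. It is of finite type, and by Cayley-Hamilton $S\mathcal M$ is a finite $S$-module. We will show that $S=R_1$ once $F$ and $N$ are large.

Let $I\subset R_1$ be the ideal generated by the $e^{\kappa_{H,j}/N}-1$. For a prime ideal $\mathfrak p$ of $\Z_F$, possibly zero, $\mathfrak q=\mathfrak pR_1+I$ is a prime ideal of $R_1$.

\begin{lemma}\label{lem:fibre}
The fibre of $\mathrm{Spec}\,S\to\mathrm{Spec}\,R_1$ over $\mathfrak q$ is nonempty and has dimension $0$.
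\end{lemma}

\begin{proof}
Let $\mathfrak Q$ be a prime of $S$ over $\mathfrak q$. Choose a valuation ring $\mathcal V$ of $K$ dominating $S_{\mathfrak Q}$. The $\mathcal V$-module $\mathcal V\mathcal M$ is finite and torsion-free, so it is free, of rank $n$ by Lemma \ref{lem:gen}. Let $M$ be its reduction modulo the maximal ideal.

The image $\tau$ of $e^{-2\delta}=T_H^{m_H}$ in the residue field is transcendental over the prime field. Modulo $I$ we have
$$\prod_j(Y-u_{H,j})(Y-u_{H,j}T_H)=(Y^{m_H}-1)(Y^{m_H}-e^{-2\delta}).$$
By Lemma \ref{lem:rel}, $M$ satisfies the hypotheses of Lemma \ref{lem:comm}. So $P$ acts on $M$ by commuting operators, whose eigenvalues are powers of $\tau$.

For $w\in\mathcal M$, the element $w^{|W|}$ has the form $\rho(p)f_L$ with $p\in P$. Its two factors commute, so its eigenvalues on $M$ lie in $\{0\}\cup\tau^\Z$. It follows that $S/\mathfrak Q$ is integral over $R_1/\mathfrak q$. This holds for every $\mathfrak Q$ in the fibre, which therefore has dimension at most $0$.

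The kernel $\mathfrak Q_0$ of the restriction of functions of $S$ to the line $\{\kappa_{H,j}=0\}$ is a prime over $I$. We have just seen that $S/\mathfrak Q_0$ is integral over $R_1/I$. By lying over, each $\mathfrak q$ is the contraction of a prime containing $\mathfrak Q_0$.
\end{proof}

\subsection{Conclusion}
\begin{lemma}\label{lem:entire}
An entire function $\phi$ which is algebraic over $R_1$ lies in $R_1\otimes\Q$, after $F$ and $N$ have been enlarged.
\end{lemma}

\begin{proof}
The translates of $\phi$ by the common periods of $R_1$ are roots of one polynomial, so there are finitely many of them. After enlarging $N$, the function $\phi$ is thus holomorphic on the torus with coordinates $e^{\kappa_{H,j}/N},e^{\delta/N}$. An algebraic function which is holomorphic on a torus is a Laurent polynomial. Its coefficients are algebraic numbers, because $\overline\Q(\mathbf x)$ is algebraically closed in $\C(\mathbf x)$.
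\end{proof}

For a dominant morphism of finite type between integral Noetherian schemes, a nonempty fibre has dimension at least that of the generic fibre \cite[\S 13.1]{EGA}. By Lemma \ref{lem:fibre}, $S$ is therefore algebraic over $R_1$. By Lemma \ref{lem:entire} we may enlarge $F$ and $N$ so that $S\subset R_1\otimes\Q$. Lemma \ref{lem:fibre} still holds for the enlarged rings.

Let $\mathfrak p$ be a maximal ideal of $\Z_F$ and $\mathfrak Q$ a prime of $S$ over $\mathfrak q=\mathfrak pR_1+I$. The extension $R_1\subset S$ is birational and of finite type, $R_1$ is normal, and $\mathfrak Q$ is isolated in its fibre. Zariski's main theorem gives $S_{\mathfrak Q}=(R_1)_{\mathfrak q}$. Hence $S$ lies in the localization of $R_1$ at $\mathfrak pR_1$. This means that the Laurent polynomials in $S$ have $\mathfrak p$-integral coefficients. As $\mathfrak p$ is arbitrary, $S=R_1$.

Thus $R_1\mathcal M$ is a finite $R_1$-module, hence a finite $R$-module. So is its submodule $R\mathcal M=\BMW(W,\LL)$.

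It remains to compare ranks. The traces on $\BB_K$ of a finite generating set of $R\mathcal M$ are entire and integral over $R$. By Lemma \ref{lem:entire} we may assume that they lie in $\Frac R_1$. By Lemma \ref{lem:gen}, the trace form of $\BB_K$ is nondegenerate and $\mathcal M$ contains a $K$-basis. Cramer's rule shows that all elements of $\mathcal M$ have coordinates in $\Frac R_1$ in this basis. So $R_1\mathcal M$ has rank $n$ and $R_1\mathcal M\otimes_{R_1}K\simeq\BB_K$. This proves Theorem \ref{thm:BMW}.

\section{A skein calculus for the Krammer representation}

From now on all reflections have order $2$, and $\A_0,H_0,N_0,\nu,d$ are as in the introduction. We work with two parameters $\mu,\delta$, and $\OO$ and $K$ now refer to these. We put $q=e^{-2\mu}$ and $T=e^{-\delta}$.

\subsection{The representations $\rho_j$}
For $j\in\Z/d$, the character $\nu^{2j}$ is trivial on all reflections of $N_0$. Following \cite[\S5]{M2}, the space $V=\Ind_{N_0}^W\nu^{2j}$ is a sum of lines $V_H$, $H\in\A_0$, and is a $Br(W)$-module with all $\mu_s$ equal to $\mu$. The element $e_H$ acts on $V_H$ by $\delta$, and on $V_{H'}$, for $H'\neq H$, by $\mu\sum_{s(H')=H}s$. In particular $e_H=0$ if $H\notin\A_0$.

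Let $\rho_j$ be the monodromy of $\sum t_H\omega_H$ on $V$, where $t_H=\mu(s_H-1)-e_H$. Up to a character of $B$, $\rho_0$ is the component attached to $\A_0$ of the representation of \cite{M1}, for the values $h=\mu$ and $m=1-\delta/\mu$ of its parameters. We fix $j$ and write $\rho=\rho_j$. The matrices $\rho(g)$ are entire in $(\mu,\delta)$.

Let $\sigma$ be a braided reflection around $H_0$ and
$$\Pi=(\rho(\sigma)-1)(\rho(\sigma)+q),\qquad \eps(g)=\tr\bigl(\Pi\rho(g)\bigr)\in\OO\quad(g\in B).$$
The operator $\Pi$ has rank $1$. Let $v\in V\otimes K$ span its image. Then $\rho(\sigma)v=Tv$ and $\Pi\rho(g)v=\eps(g)v$. Consequently $\eps(1)=(T-1)(T+q)$ and
\begin{equation}\label{eq:skein}
\eps(g\sigma^2g')=q\,\eps(gg')+(1-q)\,\eps(g\sigma g')+\eps(g)\eps(g').
\end{equation}
For a braided reflection around a hyperplane outside $\A_0$, the same identity holds without its last term.

At $\mu=0$ the $t_H$ are diagonal. So $\rho(g)$ maps $V_H$ to $V_{\bar g(H)}$, and $\Pi$ is $T^2-1$ times the projection onto $V_{H_0}$. Therefore
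\begin{equation}\label{eq:van}
\eps(g)\ \text{ vanishes at }\mu=0\ \text{ if }\bar g\notin N_0 .
\end{equation}

\subsection{Moving along a hyperplane}
Let $H_0^\circ$ be the set of points of $H_0$ lying on no other hyperplane. Take the base point in an $N_0$-stable punctured tubular neighbourhood $U$ of $H_0^\circ$. Let $C$ be the image of $\pi_1(U/N_0)$ in $B$. We take for $\sigma$ the half-turn in $U$, so that $\sigma$ is central in $C$. The group $C$ maps onto $N_0$, and acts on $Kv$ by a character $\theta_j$. Thus
\begin{equation}\label{eq:theta}
\eps(cgc')=\theta_j(c)\,\eps(g)\,\theta_j(c')\qquad(c,c'\in C).
\end{equation}

Let $D$ be the product of the $\alpha_H$ such that $s_H\notin N_0$. Both $\alpha_{H_0}$ and $D$ are semi-invariants of $N_0$. Representing $c\in C$ by a path in $U$, we get two morphisms $C\to\Q$,
$$a(c)=\frac1{2\pi\ii}\int_c\frac{\dd\alpha_{H_0}}{\alpha_{H_0}},\qquad b(c)=\frac1{2\pi\ii}\int_c\frac{\dd D}{D}.$$
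The image of $a$ is $\frac1{2d}\Z$.

\begin{lemma}\label{lem:theta}
We have $\theta_j(c)=e^{\pm4\pi\ii j\,a(c)}\,T^{2a(c)}q^{b(c)}$, the sign depending only on conventions. If $2a(c)\in\Z$, then $b(c)\in\Z$.
\end{lemma}

\begin{proof}
For generic parameters, the local system on $U$ is equivariantly isomorphic to the one defined on the punctured normal bundle of $H_0^\circ$ by
$$t_{H_0}\omega_{H_0}+\sum_{H\ne H_0}t_H\,\omega_H|_{H_0},$$
see \cite{De}. Under this isomorphism $v$ corresponds to $V_{H_0}$. Let $Z\subset H_0$ be a flat of codimension $2$, and let $n_Z$ be the number of $H\in\A_Z$ with $s_H\notin N_0$. When $t_Z$ is applied to $V_{H_0}$, the terms $\mu s_H$ for these $H$ cancel against the $e_{H'}$ with $H'\ne H_0$. The remaining reflections act trivially. So $t_Z$ acts on $V_{H_0}$ by $-\delta-\mu n_Z$, and the form above restricts on this line to
$$-\frac1{\pi\ii}\Bigl(\delta\,\frac{\dd\alpha_{H_0}}{\alpha_{H_0}}+\mu\,\frac{\dd D}{D}\Big|_{H_0}\Bigr).$$
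As $N_0$ acts on $V_{H_0}$ by $\nu^{2j}$, the formula follows.

For the last claim, note that $a(\sigma)=1/2$ and $b(\sigma)=0$, so we may assume $a(c)=0$. Then $\bar c$ fixes $H_0^\perp$ pointwise. By Steinberg's theorem it is a product of reflections fixing $H_0^\perp$, and these lie in $N_0$. The semi-invariant $D$ does not vanish identically on the hyperplane of such a reflection, so it is fixed by it. Hence $\bar c$ fixes $D$, and $b(c)\in\Z$.
\end{proof}

Choose $c_0\in C$ with $a(c_0)=1/2d$ and put $y_j=\theta_j(c_0)$, $y=y_0$. By the lemma, $k=d\,b(c_0)$ is an integer and $y_j^d=Tq^k$. The $y_j$ are the $d$ distinct roots of this equation. Moreover each $\theta_j(c)$ is a monomial in $q^{\pm1},y_j^{\pm1}$, with exponents independent of $j$.

\subsection{Expansion at $q=1$}
Let $R'=\Z[q^{\pm1},y_j^{\pm1},(T^2-1)^{-1}]$, and let $S'$ be the ring generated by $R'$ and all the $\eps(g)$. Let $J$ be the ideal of $S'$ generated by $1-q$ and by the $\eps(g)$ with $\bar g\notin N_0$.

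\begin{proposition}\label{prop:adic}
We have $S'=R'+J^r$ for all $r\ge1$. An element of $R'$ congruent to a given $\eps(g)$ modulo $J^r$ is obtained by finitely many applications of \eqref{eq:skein} and \eqref{eq:theta}.
\end{proposition}

\begin{proof}
Write $\equiv$ for congruence modulo $J'=(1-q)S'+J^2$. Let $g\in B$ and $H=\bar g(H_0)$. Let $P'\subset P$ be the subgroup generated by the meridians of the hyperplanes other than $H_0$ and $H$. The fundamental group of $E\setminus(H_0\cup H)$ is $\Z$ or $\Z^2$. So $P'$ consists of the loops with winding number $0$ around both $H_0$ and $H$.

Let $p\in P$ and let $x$ be a meridian of $H'\notin\{H_0,H\}$. If $H'\in\A_0$, write $x=h\sigma^2h^{-1}$, so that $\bar h(H_0)=H'$. Then \eqref{eq:skein} gives
$$\eps(pxg)=q\,\eps(pg)+(1-q)\,\eps(ph\sigma h^{-1}g)+\eps(ph)\,\eps(h^{-1}g).$$
Neither $ph$ nor $h^{-1}g$ maps to $N_0$, so the last term is in $J^2$. If $H'\notin\A_0$ there is no such term. In both cases $\eps(pxg)\equiv\eps(pg)$. It follows that
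\begin{equation}\label{eq:cross}
\eps(pg)\equiv\eps(g)\qquad\text{for all }p\in P'.
\end{equation}

Suppose first that $H=H_0$. Since $C$ maps onto $N_0$ and contains $\sigma^2$, we can write $g=pc$ with $p\in P'$ and $c\in C$. Then \eqref{eq:cross}, applied to $c$, gives $\eps(g)\equiv\theta_j(c)\eps(1)\in R'$.

Suppose now that $H\ne H_0$, and put $H''=\bar g^{-1}(H_0)$. Take a meridian of $H_0\cap H''$ inside $H_0$ and push it into $U$, keeping $\alpha_{H_0}$ constant. This gives $c\in C\cap P$ winding once around $H''$ and not around $H_0$. By Lemma \ref{lem:theta}, $\theta_j(c)$ is an integer power of $q$. The loop $gcg^{-1}$ winds once around $H_0$ and not around $H$, and so does $\sigma^2$. Hence $\sigma^2g=pgc$ with $p\in P'$, and
$$T^2\eps(g)=\eps(\sigma^2g)\equiv\eps(gc)=\theta_j(c)\eps(g)\equiv\eps(g).$$
As $T^2-1$ is invertible, $\eps(g)\in J'$.

We have shown that $S'=R'+J$ and $J=(1-q)S'+J^2$. Therefore $J=(1-q)R'+J^2$ and $J^r\subset(1-q)^rR'+J^{r+1}$. The proposition follows by induction. Each step only requires writing loops as products of meridians, which is done by intersecting a polyhedral disc with the hyperplanes.
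\end{proof}

\subsection{Integrality}
We use the P\'olya-Carlson theorem \cite{Ca}: a power series with integer coefficients which converges in the open unit disc either is rational, or has the unit circle as a natural boundary.

\begin{proposition}\label{prop:int}
For each $g\in B$ there is a computable Laurent polynomial $\Phi_g$ in two variables, with integer coefficients and independent of $j$, such that $\eps(g)=\Phi_g(q,y_j)$.
\end{proposition}

\begin{proof}
Take affine coordinates $(\xi,\eta)$ on the parameter plane with $\xi=-2\mu$ and $y_j=e^\eta$. Near $\xi=0$ write
$$\eps(g)=\sum_{r\ge0}\phi_r(\eta)(q-1)^r,$$
with $\phi_r$ entire. By \eqref{eq:van} the elements of $J$ vanish on $\xi=0$, away from the zeros of $T^2-1$. Proposition \ref{prop:adic} thus shows that $\phi_r\in\Z[y_j^{\pm1},(y_j^{2d}-1)^{-1}]$. Since $\phi_r$ is entire and $Y^{2d}-1$ is monic, we get $\phi_r\in\Z[y_j^{\pm1}]$. The computation in Proposition \ref{prop:adic} does not depend on $j$, so neither does this Laurent polynomial.

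It follows that $\eps(g)$ is $2\pi\ii$-periodic in $\eta$. We expand it as $\sum_{l\in\Z}G_l(\xi)y_j^{\,l}$ with $G_l$ entire. The series $G_l(\log(1+Y))$ has integer coefficients and converges for $|Y|<1$. It continues analytically across every point of the unit circle other than $-1$. So it is a rational function of $q=1+Y$. As $G_l$ is entire, this function has no pole in $\C^\times$, and it is a Laurent polynomial in $q$. Its coefficients are integers, since its expansion at $q=1$ is integral.

Gronwall's inequality along polygonal paths representing $\sigma$ and $g$ gives a bound
$$|\eps(g)|\le A\,e^{L(|\xi|+|\eta|)}$$
with a computable integer $L$. By Cauchy's estimates, only exponents of $q$ and $y_j$ in $[-L,L]$ can occur. So $\eps(g)$ is a Laurent polynomial, and it is determined by $\phi_0,\dots,\phi_{2L}$.
\end{proof}

\section{Proof of Theorem \ref{thm:Kr}}

Put $\Lambda=\Z[q^{\pm1},y_j^{\pm1}]$, and let $\Gamma\subset\Lambda^\times$ be the group generated by $q$ and $y_j$. Let $M$ be the $\Lambda$-span of $\rho(B)v$. We view it as an equivariant local system on $X$, with fibres $M_x$, and we identify fibres by transport along the paths under consideration.

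\subsection{Rays}
A \emph{ray} from $x\in X$ is a polygonal path which stays in $X$ until its endpoint, this endpoint lying on exactly one hyperplane, which belongs to $\A_0$. A ray $\gamma$ defines a path from $x$ to $U/N_0$ in $X/W$, hence a vector $v_\gamma\in M_x$. As $C$ acts on $v$ through $\Gamma$, this vector is well defined up to $\Gamma$. It is unchanged when $\gamma$ is deformed through rays. The $v_\gamma$ span $M_x$.

Suppose that a path $\gamma_1\gamma_2$ would be a ray, except that it crosses one hyperplane $H'$ at the junction, where it is straight. Let $\gamma_\pm$ be the two rays which avoid $H'$ by turning through $\pm\pi$. The reflected path $\gamma_1\cdot s_{H'}(\gamma_2)$ has a corner on $H'$. Cutting off this corner by a chord parallel to $H'$ gives a strictly shorter ray $\gamma_0$.

\begin{lemma}\label{lem:cross}
Up to $\Gamma$, the vectors $v_{\gamma_+}$ and $v_{\gamma_-}$ are congruent modulo $\Lambda v_{\gamma_0}+\Lambda v_{\gamma_1}$, where $v_{\gamma_1}=0$ if $H'\notin\A_0$.
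\end{lemma}

\begin{proof}
In $X/W$ the paths $\gamma_+,\gamma_-,\gamma_0$ differ only by the insertion of $\sigma'$, $\sigma'^{-1}$ or $1$ at the junction, where $\sigma'$ is the local braided reflection. We have
$$\rho(\sigma')=q\rho(\sigma')^{-1}+(1-q)+T^{-1}\Pi',$$
where $\Pi'$ is zero if $H'\notin\A_0$, and is a conjugate of $\Pi$ otherwise. In the second case, Proposition \ref{prop:int} shows that $\Pi'$ maps $M$ into the $\Lambda$-span of the vector defined by $\gamma_1$.
\end{proof}

\subsection{The basis of perpendiculars}
For $x\in X$ and $H\in\A_0$, let $[x,H]$ be the segment from $x$ to its orthogonal projection on $H$. We call $x$ \emph{generic} if all these segments are rays. The other points form a semialgebraic set of real codimension at least $1$. Outside a subset of real codimension at least $2$, no segment $[x,H]$ meets two hyperplanes at the same point.

For generic $x$ and $r>0$, let $M_x(r)$ be the $\Lambda$-span of the $v_{[x,H]}$ with $\mathrm{dist}(x,H)<r$.

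\begin{proposition}\label{prop:ball}
If $x$ is generic and $\gamma$ is a ray from $x$ of length less than $r$, then $v_\gamma\in M_x(r)$.
\end{proposition}

\begin{proof}
We argue by induction on the number of hyperplanes of $\A_0$ which meet the open ball $\mathcal B(x,r)$. If there is none, there is no such ray.

Let $x_t$ be the point of $\gamma$ at arc length $t$. The balls $\mathcal B(x_t,r-t)$ decrease with $t$. After a small perturbation of $\gamma$, we may assume that $x_t$ is generic except for finitely many $t$, and that the segments $[x_t,H]$ never meet two hyperplanes at the same point. For $t$ close to its final value, the rest of $\gamma$ deforms to a segment $[x_t,H]$ of length less than $r-t$. So $v_\gamma\in M_{x_t}(r-t)$. It is therefore enough to prove
$$M_{x_{t'}}(r-t')\subset M_{x_t}(r-t)\qquad\text{for generic }x_t,x_{t'}\text{ with }t<t'.$$

This is clear when $[t,t']$ contains no exceptional value. So let $t<t_0<t'$ be close to an exceptional value $t_0$, and let $H\in\A_0$ meet $\mathcal B(x_{t'},r-t')$. The segment $[x_{t_0},H]$ crosses finitely many hyperplanes, at distinct interior points. The rays $[x_t,H]$ and $[x_{t'},H]$ are obtained from it by going around each of them on one side or the other.

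We change sides one crossing at a time, using Lemma \ref{lem:cross}. Up to $\Gamma$, the vectors $v_{[x_t,H]}$ and $v_{[x_{t'},H]}$ then differ by a combination of vectors of truncated rays and of reflected rays with a corner cut off. These rays are shorter than $[x_{t_0},H]$ by a positive amount which does not depend on $t$ and $t'$. For $t$ close to $t_0$, they can thus be taken to start at $x_t$ and to have length less than $r'=\mathrm{dist}(x_t,H)$.

The open ball $\mathcal B(x_t,r')$ is contained in $\mathcal B(x,r)$ and misses $H$, which meets $\mathcal B(x,r)$. By induction, the correcting vectors lie in $M_{x_t}(r')\subset M_{x_t}(r-t)$. Since $v_{[x_t,H]}\in M_{x_t}(r-t)$ as well, we get $v_{[x_{t'},H]}\in M_{x_t}(r-t)$.
\end{proof}

\subsection{Conclusion}
Fix a generic $x$ and a path from $x$ to the base point. Each $v_{[x,H]}$ can be written $\rho(g_H)v$, where $g_H\in B$ satisfies $\bar g_H(H_0)=H$ and does not depend on $j$. By Proposition \ref{prop:ball} these $|\A_0|$ vectors span $M$. For $g\in B$ consider the matrix
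$$\mathsf G(g)=\bigl(\eps(g_H^{-1}\,g\,g_{H'})\bigr)_{H,H'\in\A_0}.$$
By \eqref{eq:van}, $\mathsf G(1)$ is diagonal at $\mu=0$, with diagonal entries $T^2-1$. So it is invertible over $K$. Applying the operators $\Pi\rho(g_H)^{-1}$ shows that the vectors $\rho(g_H)v$ are independent over $K$, and that the matrix of $\rho(g)$ in this basis is
\begin{equation}\label{eq:matrix}
\mathsf G(1)^{-1}\mathsf G(g).
\end{equation}
As $M$ is stable under $B$, this matrix has entries in $\Lambda$. It is computable by Proposition \ref{prop:int}. For $j=0$ this proves (1).

If $\rho_0$ is realized over a field containing $q$, this field contains all the $\eps(g)$. Hence it contains $y=\eps(c_0)/\eps(1)$, which proves (2).

Finally, by Proposition \ref{prop:int}, the matrices \eqref{eq:matrix} for $\rho_j$ are obtained from those for $\rho_0$ by substituting $y_j$ for $y$. The $y_j$ are the conjugates of $y$ over $\C(q,T)$. The $\rho_j$ are pairwise non-isomorphic, since $y_j=\eps(c_0)/\eps(1)$ is determined by $\rho_j$. This proves (3).

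\section{Examples}

\subsection{Example: Coxeter groups}
If $W$ is real, then $\nu$ takes the values $\pm1$ and $d=1$. The Krammer representation is thus defined over $\Z[q^{\pm1},T^{\pm1}]$. In type ADE this agrees with the models of \cite{Kr,CW,Di}. The same ring suffices for $H_3$, $H_4$ and all dihedral groups, although these need not be defined over $\Q$.

\subsection{Example: $G(e,e,n)$}
Let $n\ge3$, $e\ge2$, $\zeta=e^{2\pi\ii/e}$ and $H_0=\{w_1=w_2\}$. The image of $\nu$ is generated by $-1$ and $\zeta$, so $d=e/\gcd(e,2)$. We have
$$D=\prod_{i\ge3}(w_1^e-w_i^e)(w_2^e-w_i^e)\prod_{l\in\Z/e,\ 2l\neq0}(w_1-\zeta^lw_2).$$
Start from a point of $U$ where $w_1,w_2$ have the largest moduli and $w_3$ the smallest. Turn $w_1$ and $w_2$ through $2\pi/e$, and $w_3$ through $-4\pi/e$. This defines $c\in C$ with
$$a(c)=\frac1e,\qquad b(c)=2n-3-\frac{\gcd(e,2)}{e}.$$
The values $a(c)$ and $a(\sigma)$ generate the image of $a$. So the Krammer representation is defined over
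$$\Z\bigl[q^{\pm1},T^{\pm1},(T^2q^{-\gcd(e,2)})^{\pm1/e}\bigr].$$
For $G(3,3,3)$ this requires a cube root of $T^2/q$, and there are exactly three conjugates. This explains the nontrivial Galois conjugates of Neaime's matrices noted in \cite{M2}.

\end{document}
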